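\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M_\theta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal location of two conductors in a ball:\\ the case of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of arranging two conducting materials, in given proportions, inside a ball of $\R^n$ so as to minimize the first Dirichlet eigenvalue. A radial solution has been known to exist since 1989, but for $n\geq2$ its shape had been identified only for nearly equal conductivities. We determine the shape of all solutions, for every dimension, contrast and proportion. Using a change of unknown, a Sturm--Liouville change of variable and a second order optimality condition, we show that the poor conductor always fills a single concentric shell. This leaves a one-parameter problem. We prove that the shell touches the boundary if and only if its volume fraction is at least a critical value, given by an equation in Bessel functions. This is the exact range in which a conjecture of Conca, Mahadevan and Sanz holds. Finally, the solution is unique except for finitely many volume fractions. There is no exception in the plane, whereas exceptions occur at high contrast in every dimension $n\geq3$.
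\end{abstract}

\noindent\textbf{Keywords:} principal eigenvalue, two-phase conductor, optimal design, symmetrization, bang-bang functions, second order optimality conditions.

\smallskip
\noindent\textbf{AMS subject classifications:} 49Q10, 49K15, 35P15, 34L15.

\section{Introduction}

\subsection{The physical model}

Let $B$ be the unit ball of $\R^n$, $n\geq2$. We fill it with two isotropic materials of conductivities $0<\alpha<\beta$. The poor conductor $\alpha$ occupies a measurable set $E$ of measure $\theta|B|$, where $\theta\in(0,1)$ is prescribed. We describe the mixture by its resistivity
$$
\rho_E=\rho_+\chi_E+\rho_-\chi_{B\setminus E},\qquad \rho_+=\frac1\alpha>\rho_-=\frac1\beta .
$$
Sets and functions that agree almost everywhere are identified.

When the boundary is kept at temperature zero, a body of resistivity $\rho$ cools at an exponential rate given by the first eigenvalue $\lambda(\rho)$ of
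\begin{equation}\label{evp}
-\Div\big(\rho^{-1}\nabla u\big)=\lambda u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B .
\end{equation}
This eigenvalue is simple, it has a bounded positive eigenfunction, and
$$
\lambda(\rho)=\min_{v\in H^1_0(B)\setminus\{0\}}\frac{\int_B\rho^{-1}|\nabla v|^2}{\int_Bv^2}.
$$
The arrangement that retains heat longest therefore solves
\begin{equation}\label{pb}
\lambda_*(\theta)=\inf\big\{\lambda(\rho_E):\ E\subset B,\ |E|=\theta|B|\big\}.
\end{equation}
Its solutions depend only on $n$, $\theta$ and the \emph{contrast} $\beta/\alpha$.

\subsection{State of the art}

\paragraph{Existence of optimal designs.}
On an interval, the problem was solved by Kre\u{\i}n \cite{Krein}: the good conductor must be placed in the middle. In higher dimensions minimizing sequences may develop microstructure \cite{MT}, and Cox and Lipton \cite{CL} studied the corresponding relaxed problem. The ball is exceptional. Alvino, Trombetti and Lions \cite{ATL} proved that \eqref{pb} has a radial solution, and another proof was given in \cite{CMS1}. Conversely, Casado-D\'iaz \cite{CD2} showed that, among smooth simply connected domains with connected boundary, only balls admit a solution. These results give no information on the number or the position of the layers.

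\paragraph{Shape of the optimal designs.}
Conca, Mahadevan and Sanz \cite{CMS2} conjectured that the solution of \eqref{pb} is always the \emph{coated ball}, in which the good conductor fills a concentric ball. Dambrine and Kateb \cite{DK} proved that this design is a strict local minimizer when the core is small. The conjecture was disproved for $\beta/\alpha$ close to $1$ and a large core, by Conca, Laurain and Mahadevan \cite{CLM} for $n=2,3$ and by Mohammadi and Yousefnezhad \cite{MY} for all $n\geq2$. The closest result to ours is due to Laurain \cite{Laurain}. For $n=2,3$ and $\beta/\alpha$ close to $1$, he proved that the good conductor fills either a concentric ball, or a concentric ball together with a ring touching the boundary, depending on $\theta$. His proof relies on asymptotic expansions in $\beta-\alpha$. The determination of the optimal design in general is recorded as open in \cite{MY}, and to our knowledge it has remained so.

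\paragraph{A related problem.}
Caubet, Deheuvels and Privat \cite{CDP} solve a one-dimensional problem of population dynamics, where the unknown also enters the principal part of the operator. They remove it from there by taking the primitive of the reciprocal of the leading coefficient as a new variable (a classical substitution, see also \cite{CL}). They deduce that minimizers are unimodal and bang-bang, hence described by an interval. By sliding this interval, they find a threshold that decides whether it touches the boundary.

We follow the same broad outline (unimodality, then a threshold), with a different argument for unimodality. In \cite{CDP}, unimodality comes from a rearrangement which makes both the coefficient and the state unimodal. Here the relevant state is the heat flux, and the flux of an optimal design can have two local maxima (Remark \ref{rk:twobumps}). We use a second order optimality condition instead, with a similar change of variable in the linearized equation. In the new variable, the logarithmic slope of the flux is concave in each layer, and this makes every design with two poorly conducting layers unstable.

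\paragraph{Outline of the article.}
The results are stated in Sections \ref{sec:model} and \ref{sec:results} and discussed in Section \ref{sec:comments}. Section \ref{sec:radial} reduces the problem to radial bang-bang designs. Section \ref{sec:main} introduces the change of variable, shows that there is only one shell, and locates it. Two propositions on the resulting one-parameter problem are proved in Appendices \ref{app:coated} and \ref{app:number}. Section \ref{sec:persp} lists some remaining questions.

\subsection{Modeling of the optimal design problem}\label{sec:model}

We work in the convex class
$$
\cM=\Big\{\rho\in L^\infty(B):\ \rho_-\leq\rho\leq\rho_+,\ \int_B\rho=\big(\theta\rho_++(1-\theta)\rho_-\big)|B|\Big\}.
$$
Its extreme points are the \emph{bang-bang} functions, that is, the functions $\rho_E$ with $|E|=\theta|B|$. Radial functions are viewed as functions of $r=|x|$. If $\rho$ is radial, so is its positive eigenfunction $u$, and we call
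\begin{equation}\label{defw}
w(r)=r^{1-n}\int_0^ru(s)s^{n-1}\,ds=-\frac{u'(r)}{\lambda(\rho)\rho(r)}
\end{equation}
the \emph{flux} of $\rho$. It is defined up to a positive factor.

\begin{theorem}\label{thm:relax}
The minimum of $\lambda$ over $\cM$ is attained, and every minimizer $\rho$ is radial and bang-bang. More precisely, its flux $w$ satisfies $\rho=\rho_{\{w>t\}}$ for some $t>0$.
\end{theorem}

Thus \eqref{pb} and the minimization over $\cM$ have the same solutions. This preliminary theorem is in large part known: see \cite{ATL,CMS1} for the existence of a radial solution and \cite{CLM,CD1} for the description by level sets. We prove it because we need it for \emph{all} minimizers.

\subsection{Solution of the optimal design problem}\label{sec:results}

\paragraph{Summary of the main results.}
Write $A(a,b)=\{a<|x|<b\}$. Every solution of \eqref{pb} is such a shell. Reading the materials from the center outwards, there is a threshold $\theta_c$ such that
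\begin{itemize}
\item[--] for $\theta\geq\theta_c$, the optimal design has two layers, $\beta,\alpha$;
\item[--] for $\theta<\theta_c$, every optimal design has three layers, $\beta,\alpha,\beta$.
\end{itemize}
In the three statements below, $n\geq2$ and $0<\alpha<\beta$ are arbitrary.

\paragraph{Number of layers.}

\begin{theorem}[One shell]\label{thm:shell}
For every $\theta\in(0,1)$, every solution of \eqref{pb} is of the form $E=A(a,b)$, with $0<a<b\leq1$ and $b^n-a^n=\theta$. Its flux satisfies $w(b)=w(a)$ if $b<1$, and $w(1)\geq w(a)$ if $b=1$.
\end{theorem}

\paragraph{Location of the shell.}
For $s\in(0,1)$, let $w_s$ be the flux of the coated ball $\rho_{A(s,1)}$, and set
$$
\Gamma(s)=\ln\frac{w_s(1)}{w_s(s)} .
$$

\begin{theorem}[Threshold]\label{thm:threshold}
The function $\Gamma$ has exactly one zero $a_c$ in $(0,1)$. Let $\theta_c=1-a_c^n$.
\begin{itemize}
\item If $\theta\geq\theta_c$, the only solution of \eqref{pb} is the coated ball, $E=A\big((1-\theta)^{1/n},1\big)$.
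\item If $\theta<\theta_c$, every solution is a shell $A(a,b)$ with $a_cb<a<b<1$.
\end{itemize}
\end{theorem}

\paragraph{Uniqueness.}
Let $\mu$ be the first Dirichlet eigenvalue of $-\Delta$ in $B$, and let $w_0$ be the flux of a constant resistivity. It has a unique critical point $r_0\in(0,1)$, which is its maximum (see Lemma \ref{lem:cdv}).

\begin{theorem}[Number of solutions]\label{thm:unique}
The set $\Theta$ of volume fractions for which \eqref{pb} has more than one solution is a finite subset of $(0,\theta_c)$.
\begin{itemize}
\item If $(n-2)\beta\leq n\alpha$, in particular if $n=2$, then $\Theta$ is empty.
\item If $n\geq3$ and $\beta/\alpha$ is large enough, then $\Theta$ is not empty. More precisely, for some $\theta\leq(4\alpha/\beta)^{n/2}$ there are two optimal shells which tend, as $\beta/\alpha\to\infty$, to the origin and to the sphere of radius $r_0$ respectively.
\end{itemize}
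\end{theorem}

\subsection{Qualitative properties and comments}\label{sec:comments}

The threshold is given by transcendental equations. Let $\nu=n/2-1$, $\gamma=\sqrt{\alpha/\beta}$, and $C_p(x)=J_\nu(z)Y_p(x)-Y_\nu(z)J_p(x)$, where $J_p,Y_p$ are the Bessel functions. For the coated ball of core radius $s$ and $\lambda=\alpha z^2$, the eigenfunction is proportional to $r^{-\nu}J_\nu(\gamma zr)$ in the core and to $r^{-\nu}C_\nu(zr)$ in the coating. By continuity of $u$ and $w$, the number $z=z(s)$ is the first positive root of
$$
\gamma J_\nu(\gamma zs)\,C_{\nu+1}(zs)=J_{\nu+1}(\gamma zs)\,C_\nu(zs).
$$
Then $a_c$ is the only $s\in(0,1)$ such that
$$
C_{\nu+1}(zs)=s^{\nu}\,C_{\nu+1}(z)\qquad\text{for }z=z(s).
$$
For $\theta\geq\theta_c$ we have $\lambda_*(\theta)=\alpha z(s)^2$ with $s=(1-\theta)^{1/n}$. For $\theta<\theta_c$, the optimal radii solve the two equations $b^n-a^n=\theta$ and $w(a)=w(b)$. When $(n-2)\beta\leq n\alpha$, these equations have only one solution with $0<a<b<1$ (Appendix \ref{app:number}), so they characterize the optimum.

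Since $0<\theta_c<1$, at every contrast the conjecture of \cite{CMS2} holds for some proportions and fails for others. We shall also see in \eqref{wm} that $a_c<\sqrt{2/n}$. Hence the coated ball can be optimal only if the volume fraction of the good conductor is less than $(2/n)^{n/2}$, whatever the contrast.

\section{Proof of Theorem \ref{thm:relax}}\label{sec:radial}

We begin with some facts on radial resistivities. Let $H=L^2((0,1);r^{n-1}dr)$ and $Tf(r)=r^{1-n}\int_0^rf(s)s^{n-1}ds$. With $K=\lambda(\rho)\rho$, the eigenfunction and the flux $w=Tu$ solve
\begin{equation}\label{sys}
u'=-Kw,\qquad (r^{n-1}w)'=r^{n-1}u .
\end{equation}
So $u$ is Lipschitz and strictly decreasing, $w(0)=0$, $w>0$ on $(0,1]$, and $w\in W^{2,\infty}_{\rm loc}((0,1])$ satisfies
\begin{equation}\label{eqw}
w''+\frac{n-1}{r}w'+\Big(K-\frac{n-1}{r^2}\Big)w=0 .
\end{equation}
In this equation the design no longer appears in the principal part.

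For any $K\in L^\infty(0,1)$, we call \emph{regular solution} of \eqref{sys} any positive multiple of the pair given by $u(r)=1-\int_0^rK\,Tu$ and $w=Tu$. Since $|Tf(r)|\leq\frac rn\sup_{[0,r]}|f|$, this Volterra equation has a unique continuous solution. By Gronwall's lemma, the map $K\mapsto(u,w/r)$ is continuous from the $L^1(0,1)$ norm to the uniform norm on $[0,1]$. When $w>0$ on $(0,1]$, we define the logarithmic slope
\begin{equation}\label{defy}
y=\frac{rw'}{w}=\frac{ru}{w}-(n-1).
\end{equation}
It is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$, and $y(0)=1$.

\begin{lemma}\label{lem:basic}
Let $\rho$ and $\rho_j$ be bounded radial functions with a common positive lower bound.
\begin{enumerate}
\item[(i)] One has
\begin{equation}\label{dual}
\frac1{\lambda(\rho)}=\max_{\|f\|_H\leq1}\int_0^1\rho\,(Tf)^2r^{n-1}dr,
\end{equation}
and the maximizers are the normalized first eigenfunctions.
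\item[(ii)] If $\rho_j\to\rho$ in $L^1(0,1)$, then $\lambda(\rho_j)\to\lambda(\rho)$. With the normalization $u_j(0)=u(0)$, the functions $u_j,w_j,y_j$ converge to $u,w,y$ uniformly on $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $Ip(r)=\int_r^1p$ maps $H$ onto the radial functions of $H^1_0(B)$. It is compact on $H$ by Rellich's theorem, and its adjoint is $T$. Hence $1/\lambda(\rho)=\|I\sqrt\rho\|^2=\|\sqrt\rho\,T\|^2$. The maximizers are the unit vectors such that $f=\lambda(\rho)I(\rho Tf)$, which is \eqref{sys} with $f(1)=0$.

(ii) The sequence $\lambda(\rho_j)$ is bounded. Along a subsequence with limit $\bar\lambda$, the pairs $(u_j,w_j/r)$ converge uniformly to the pair given by the regular solution for $K=\bar\lambda\rho$. The limit of $u_j$ is nonnegative, nonzero and vanishes at $1$. It is thus a first eigenfunction, and $\bar\lambda=\lambda(\rho)$. Since $w/r$ has a positive minimum on $[0,1]$, the convergence of $y_j$ follows from \eqref{defy}.
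\end{proof}

\paragraph{Step 1. Minimizers among radial functions.}
Let $\cM^{\rm rad}$ be the set of radial elements of $\cM$. It is convex and weakly-$*$ compact, and $T$ is compact. By \eqref{dual}, $\lambda$ attains its minimum on $\cM^{\rm rad}$. Let $\rho$ be a minimizer, with eigenfunction $u$ and flux $w$.

By \eqref{dual}, $\rho$ maximizes the linear functional $\tilde\rho\mapsto\int_0^1\tilde\rho w^2r^{n-1}dr$ on $\cM^{\rm rad}$. If $\tilde\rho$ is another maximizer, then \eqref{dual} shows that $\lambda(\tilde\rho)=\lambda(\rho)$ and that $u$ is an eigenfunction for $\tilde\rho$. Then $\tilde\rho=\rho$ by \eqref{defw}. Being the only maximizer of a linear functional, $\rho$ is an extreme point of $\cM^{\rm rad}$, so it is bang-bang.

The bathtub principle gives $t$ such that $\rho=\rho_+$ on $\{w>t\}$ and $\rho=\rho_-$ on $\{w<t\}$. We have $t>0$ because $\theta<1$. Almost everywhere on $\{w=t\}$ we have $w'=w''=0$, so $Kr^2=n-1$ by \eqref{eqw}. As $K$ takes only two values, this set is negligible, and $\rho=\rho_{\{w>t\}}$.

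\paragraph{Step 2. Symmetrization.}
Let $\rho\in\cM$, and let $u$ be its positive eigenfunction with $\int_Bu^2=1$. Let $u^\sharp$ be the Schwarz symmetrization of $u$ and $p=|\nabla u^\sharp|$. The P\'olya--Szeg\H{o} inequality states that $\int_B\Phi(p)\leq\int_B\Phi(|\nabla u|)$ for every convex nondecreasing $\Phi$ with $\Phi(0)=0$ (see \cite{CF}). Thus the continuous function
$$
\delta(s)=\int_B(|\nabla u|-s)_+-\int_B(p-s)_+,\qquad s\geq0,
$$
is nonnegative. We construct $\hat\rho\in\cM^{\rm rad}$ such that
\begin{equation}\label{sym}
\lambda(\rho)\geq\int_B\hat\rho^{-1}p^2\geq\lambda(\hat\rho).
\end{equation}

If $|\{p>0\}|\leq\theta|B|$, take $\hat\rho=\rho_E$, where $E\supset\{p>0\}$ is radial of measure $\theta|B|$. Then $\lambda(\rho)\geq\alpha\int_B|\nabla u|^2\geq\alpha\int_Bp^2$, which gives \eqref{sym}.

Otherwise, the intermediate value theorem provides $\tau>0$ such that $\hat\rho=\min\{\rho_+,\max\{\rho_-,p/\tau\}\}$ belongs to $\cM^{\rm rad}$. We use the convexified integrand familiar from \cite{MT,CD1},
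$$
W(q)=\min_{\rho_-\leq\zeta\leq\rho_+}\Big(\frac{q^2}{\zeta}+\tau^2\zeta\Big),\qquad q\geq0 .
$$
It is $C^1$ with $W'(0)=0$, and $W''$ equals $2\beta$, $0$ and $2\alpha$ on $(0,\tau\rho_-)$, $(\tau\rho_-,\tau\rho_+)$ and $(\tau\rho_+,\infty)$ respectively. For $q=p(x)$, the minimum is attained only at $\zeta=\hat\rho(x)$. Since $W(q)=W(0)+\int_0^\infty W''(s)(q-s)_+ds$, we obtain
\begin{equation}\label{symW}
\lambda(\rho)+\tau^2\!\int_B\rho\ \geq\int_BW(|\nabla u|)=\int_B\hat\rho^{-1}p^2+\tau^2\!\int_B\hat\rho+\int_0^\infty W''\delta .
\end{equation}
This proves \eqref{sym}. In particular, the minimizers of Step 1 minimize $\lambda$ over $\cM$.

\paragraph{Step 3. The equality case.}
Suppose that $\rho$ minimizes $\lambda$ over $\cM$. Then equality holds in \eqref{sym}, so $\hat\rho$ is a radial minimizer with eigenfunction $u^\sharp$. Hence $p>0$ a.e., and we are in the second case of Step 2. By \eqref{symW}, $\delta$ vanishes outside $(\tau\rho_-,\tau\rho_+)$.

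By Step 1, $\hat\rho$ is bang-bang, so $p\notin(\tau\rho_-,\tau\rho_+)$ a.e. On that interval $s\mapsto\int_B(p-s)_+$ is therefore affine, and $\delta$ is convex. Since $\delta$ is nonnegative and vanishes at both endpoints, $\delta\equiv0$. Consequently $\int_B|\nabla u|^2-\int_Bp^2=2\int_0^\infty\delta=0$.

The theorem of Brothers and Ziemer \cite{BZ} states that, if these two Dirichlet integrals are equal and $\nabla u^\sharp\neq0$ a.e.\ on $\{0<u^\sharp<\sup u^\sharp\}$, then $u$ is a translate of $u^\sharp$ (both being extended by zero). As both have support $\overline B$, we get $u=u^\sharp$. Equality in \eqref{symW} now forces $\rho=\hat\rho$. With Step 1, this proves Theorem \ref{thm:relax}. \qed

\section{Proofs of Theorems \ref{thm:shell}, \ref{thm:threshold} and \ref{thm:unique}}\label{sec:main}

From now on all designs are radial and bang-bang. For such a design we write
$$
\lambda=\lambda(\rho),\qquad K=\lambda\rho,\qquad k=\lambda\rho_+,\qquad\kappa=\lambda(\rho_+-\rho_-),\qquad M(r)=\int_0^rKw^2s^{n-1}ds .
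$$
A \emph{layer} is an interval on which $\rho$ is constant. An \emph{interface} is a common endpoint of two layers on which $\rho$ has different values. We often use that
\begin{equation}\label{logw}
\ln\frac{w(d)}{w(c)}=\int_c^dy\,\frac{dr}{r}\qquad(0<c<d\leq1).
\end{equation}

\subsection{Every minimizer is unimodal}

\subsubsection{A change of variable}

If a perturbation of $w$ is written as $w\psi$, the operator in \eqref{eqw} becomes a multiple of $(r^{n-1}w^2\psi')'$. We take as a new variable the primitive of the reciprocal of the leading coefficient:
\begin{equation}\label{cdv}
\xi(r)=\int_1^r\frac{ds}{s^{n-1}w(s)^2}.
\end{equation}
We set
$$
S=-\frac{dy}{d\xi}=-r^{n-1}w^2y',\qquad g=r^nw^2,\qquad P=r^{n-2}w^2(1-y)(n-1+y).
$$
The function $S$ is of Pohozaev type. Logarithmic slopes such as $y$ are also a classical tool in the uniqueness theory of radial ground states, see \cite{Kwong}.

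\begin{lemma}\label{lem:cdv}
One has $1-n<y<1$ on $(0,1)$ and $y(1)=1-n$. Thus $P\geq0$ and $P(1)=0$. Moreover:
\begin{enumerate}
\item[(i)] $S=Kg-P$ a.e. In particular $S(0^+)=0$, and at an interface the jump of $S$ is $g$ times the jump of $K$.
\item[(ii)] On each layer, $S'=2Kr^{n-1}w^2=2M'$, so $y$ is a strictly concave function of $\xi$.
\item[(iii)] If $\rho$ is nondecreasing on $(0,c)$, then $S>0$ on $(0,c)$, $S(c^-)>0$, and $y$ is strictly decreasing on $[0,c]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u$ decreases strictly to $u(1)=0$, we have $0<ru<nw$ on $(0,1)$. This gives the bounds on $y$. Differentiating \eqref{defy} with the help of \eqref{sys}, we find
$$
ry'=(1-y)(n-1+y)-Kr^2,
$$
which is (i). Next, $P=nr^{n-1}uw-r^nu^2$, so \eqref{sys} gives
$$
P'=K\big(2r^nuw-nr^{n-1}w^2\big),\qquad g'=2r^nuw-(n-2)r^{n-1}w^2 .
$$
Hence $Kg'-P'=2Kr^{n-1}w^2$, which is (ii). Assertion (iii) follows from (i) and (ii).
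\end{proof}

\subsubsection{Displacement of interfaces}

Let $(u_1,w_1)$ and $(u_2,w_2)$ be regular solutions for $K_1$ and $K_2$, with $w_1,w_2>0$ on $(0,1]$. Integrating the derivative of their Wronskian gives
\begin{equation}\label{wronsk}
r^{n-2}w_1w_2\,(y_2-y_1)=r^{n-1}(u_2w_1-u_1w_2)=-\int_0^r(K_2-K_1)w_1w_2\,s^{n-1}ds .
\end{equation}

\begin{lemma}\label{lem:move}
Let $r_1,\dots,r_N\in(0,1)$ be some interfaces of $\rho$, let $j_i=K(r_i^+)-K(r_i^-)$, and let $v_i\in\R$. For small $|\eps|$, define $\rho_\eps$ by moving each $r_i$ to $(r_i^n+nv_i\eps)^{1/n}$. Denoting by a dot the derivative at $\eps=0$, one has
\begin{align}
\frac{\dot\lambda}{\lambda}&=\frac1{M(1)}\sum_iv_ij_iw(r_i)^2,\label{dotl}\\
r^{n-2}w(r)^2\,\dot y(r)&=\sum_{r_i<r}v_ij_iw(r_i)^2-\frac{\dot\lambda}{\lambda}M(r)\qquad(r\neq r_1,\dots,r_N).\label{doty}
\end{align}
The quotients $(y_\eps-y)/\eps$ are uniformly bounded on compact subsets of $(0,1]$.
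\end{lemma}

\begin{proof}
Normalize by $u_\eps(0)=u(0)$. By Lemma \ref{lem:basic}, $\lambda_\eps\to\lambda$ and $w_\eps\to w$ uniformly. Apply \eqref{wronsk} to $K_1=K$ and $K_2=K+(\lambda_\eps-\lambda)\rho+\lambda_\eps(\rho_\eps-\rho)$, and divide by $\eps$. The measure $\eps^{-1}\lambda(\rho_\eps-\rho)r^{n-1}dr$ is a sum of $N$ measures of constant sign. The $i$-th one has mass $-v_ij_i$, and its support shrinks to $r_i$. At $r=1$ the left-hand side of \eqref{wronsk} vanishes, so $\dot\lambda$ exists and is given by \eqref{dotl}. The same identity at any $r$ then gives \eqref{doty} and the bound.
\end{proof}

\begin{lemma}[Sliding a layer]\label{lem:slide}
Let $(c,d)$ be a layer whose endpoints $0<c<d<1$ are interfaces, and let $j=K(c^+)-K(c^-)$. Move the endpoints to $c_\eps=(c^n+n\eps)^{1/n}$ and $d_\eps=(d^n+n\eps)^{1/n}$, which preserves the volume fraction. Set $G(\eps)=\ln\big(w_\eps(d_\eps)/w_\eps(c_\eps)\big)$. Then, for small $|\eps|$, $d\lambda_\eps/d\eps$ has the sign of $-jG(\eps)$. If $w(c)=w(d)=1$, then
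\begin{equation}\label{dotG}
\dot G=\frac{y(d)}{d^n}-\frac{y(c)}{c^n}+j\big(\xi(d)-\xi(c)\big).
\end{equation}
\end{lemma}

\begin{proof}
The jump of $K$ at $d$ is $-j$, so the first claim is \eqref{dotl} applied to $\rho_\eps$. If $w(c)=w(d)=1$, then $\dot\lambda=0$, and \eqref{doty} reads $\dot y\,dr/r=j\,d\xi$ on $(c,d)$. It remains to differentiate $G(\eps)=\int_{c_\eps}^{d_\eps}y_\eps\,dr/r$. We use the uniform convergence of $y_\eps$ for the endpoint terms, and dominated convergence for the integral over $(c,d)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:shell}}

Let $\rho$ be optimal. By Theorem \ref{thm:relax} we can normalize $w$ so that $\rho=\rho_+$ exactly on the nonempty open set $U=\{r\in(0,1):w(r)>1\}$. Since $w(0)=0$, we have $a:=\inf U>0$. We must show that $U$ is an interval.

\paragraph{Step 1. A transversality property.}
Let $r_*\in(0,1)$ be a point of $\overline U$ such that $w\leq1$ on some interval $(r_*-\eta,r_*)$. Then $w(r_*)=1$ and $y(r_*)\geq0$. We claim that
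\begin{equation}\label{transv}
S(r_*^-)>0\quad\Longrightarrow\quad y(r_*)>0 .
\end{equation}
Indeed, $S\geq\lambda\rho_-g-P$ a.e., and the right-hand side is a continuous function equal to $S(r_*^-)$ at $r_*$. If this value is positive, $y$ is strictly decreasing near $r_*$. Then $y(r_*)=0$ would make $r_*$ a local maximum of $w$, which contradicts $r_*\in\overline U$.

\paragraph{Step 2. The first gap.}
By Lemma \ref{lem:cdv}(iii) and \eqref{transv}, $y(a)>0$. So $U$ has a connected component $(a,c)$. The function $\rho$ is nondecreasing on $(0,c)$. Hence $y$ is strictly decreasing on $[0,c]$ and $S(c^-)>0$. We also have $y(c)<0$. For $c=1$ this is Lemma \ref{lem:cdv}, and for $c<1$ it follows from $w(a)=w(c)$ and \eqref{logw}.

Assume by contradiction that $U\neq(a,c)$. Then $c<1$, and $d=\inf\big(U\cap(c,1)\big)$ belongs to $(c,1)$ because $y(c)<0$. We have $\rho=\rho_-$ on $(c,d)$, $w(c)=w(d)=1$ and $y(d)\geq0$. By \eqref{logw}, $y$ is positive somewhere in $(c,d)$. If $y(d)$ were zero, the concavity of $y$ in $\xi$ would give $S(d^-)>0$, in contradiction with \eqref{transv}. Therefore $y(d)>0$, and both $c$ and $d$ are interfaces.

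\paragraph{Step 3. The gap is unstable.}
We slide the layer $(c,d)$, for which $j=-\kappa$. By Lemma \ref{lem:cdv}(i),
$$
\frac{dy}{d\xi}(c^+)=-S(c^-)+\kappa c^n<\kappa c^n .
$$
Since $y$ is concave in $\xi$ on the layer, $y(d)-y(c)<\kappa c^n\big(\xi(d)-\xi(c)\big)$. Inserting this in \eqref{dotG}, we obtain
$$
\dot G<\frac{y(d)}{d^n}-\frac{y(c)}{c^n}-\frac{y(d)-y(c)}{c^n}=y(d)\Big(\frac1{d^n}-\frac1{c^n}\Big)<0 .
$$
As $G(0)=0$, we have $G(\eps)<0$ for small $\eps>0$. By Lemma \ref{lem:slide}, $\lambda_\eps<\lambda$ for these $\eps$, which contradicts optimality.

Thus $U=(a,b)$ with $b=c$, and the conditions on $w(b)$ follow by continuity. \qed

\medskip
We record what has been shown for an optimal shell $A(a,b)$, with the normalization $w(a)=1$:
\begin{equation}\label{opt}
\{r\in(0,1):w(r)>1\}=(a,b),\qquad y(a)>0>y(b).
\end{equation}

\subsection{Conclusion: location of the shell}

It remains to minimize
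$$
\Lambda(a,b)=\lambda\big(\rho_{A(a,b)}\big)
$$
on the curve $b^n-a^n=\theta$. We rely on two propositions, proved in Appendices \ref{app:coated} and \ref{app:number}.

\begin{proposition}\label{prop:coated}
There is $a_c\in(0,1)$ such that $\Gamma>0$ on $(0,a_c)$, $\Gamma(a_c)=0$, and $\Gamma<0$ on $(a_c,1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $A(a,b)$ be optimal. If $b=1$, then $\Gamma(a)\geq0$ by Theorem \ref{thm:shell}. So $a\leq a_c$ and $\theta\geq\theta_c$.

If $b<1$, let $s=a/b$ and $\rho_s=\rho_{A(s,1)}$. The pair $\big(u(br),\,w(br)/b\big)$ is a regular solution for the coefficient $b^2\lambda\rho_s$, with logarithmic slope $y(br)$. By \eqref{wronsk}, $y(br)-y_s(r)$ has the sign of $\lambda(\rho_s)-b^2\lambda$ for all $r\in(0,1]$. At $r=1$ it equals $y(b)+n-1>0$. Hence
$$
\Gamma(s)=\int_s^1y_s(r)\frac{dr}r<\int_s^1y(br)\frac{dr}{r}=\ln\frac{w(b)}{w(a)}=0 .
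$$
So $s>a_c$ and $\theta=b^n(1-s^n)<\theta_c$.

Thus an optimal shell has $b=1$ if and only if $\theta\geq\theta_c$, and in that case $a$ is determined by $\theta$.
\end{proof}

In particular $\Theta\subset(0,\theta_c)$, and Theorem \ref{thm:unique} reduces to the next statement.

\begin{proposition}\label{prop:number}
\begin{enumerate}
\item[(i)] If $(n-2)\beta\leq n\alpha$, then for each $\theta$ there is at most one shell with $0<a<b<1$, $b^n-a^n=\theta$ and $w(a)=w(b)$.
\item[(ii)] The set $\Theta$ is finite.
\item[(iii)] If $n\geq3$ and $\beta/\alpha$ is large enough, there are two optimal shells as described in Theorem \ref{thm:unique}.
\end{enumerate}
\end{proposition}

\section{Perspectives}\label{sec:persp}

Several questions are not addressed here.
\begin{itemize}
\item \emph{(Uniqueness)} For $n\geq3$, we do not know the smallest contrast at which $\Theta$ is nonempty, nor whether $\Theta$ can contain more than one point.
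\item \emph{(More materials)} The existence theorem of \cite{ATL} allows any prescribed distribution of conductivities. With three materials, several level sets of the flux are involved. Remark \ref{rk:twobumps} suggests that the optimal resistivity need not then be unimodal.
\item \emph{(Robin conditions)} The sliding argument does not involve the value of $y$ at the boundary, but the symmetrization of Section \ref{sec:radial} requires the Dirichlet condition. One would first have to decide when minimizers are radial.
\end{itemize}

\appendix

\section{The critical coated ball (Proof of Proposition \ref{prop:coated})}\label{app:coated}

By Lemma \ref{lem:basic}, $\Gamma$ is continuous on $(0,1)$, and $(w_s,y_s)\to(w_0,y_0)$ uniformly when $s\to0$ or $s\to1$. Since $w_0(0)=0<w_0(1)$, we have $\Gamma>0$ near $0$. Since $y_0(1)<0$, \eqref{logw} gives $\Gamma<0$ near $1$. It therefore suffices to show that $\Gamma$ has a negative derivative at each of its zeros.

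Let $\Gamma(a)=0$ and consider the design $\rho_{A(a,1)}$, with $w(a)=w(1)=1$. By Lemma \ref{lem:cdv}(iii), $y$ is strictly decreasing. By \eqref{logw}, it vanishes at a point $m\in(a,1)$, at which $w$ is maximal. In particular $y(a)>0$. We extend $S$ continuously from $(a,1)$ to $[a,1]$. Lemma \ref{lem:cdv} gives
\begin{equation}\label{Sfacts}
S=\kappa a^n+2M,\qquad rS'=2kg,\qquad \kappa a^n<S(a)\leq kg(a)=ka^n,\qquad S(1)=k .
\end{equation}
Note also that $rg'=(n+2y)g$.

\paragraph{Step 1. Reduction to an integral inequality.}
Let $R=\xi(1)-\xi(a)$. Move the interface $a$ as in Lemma \ref{lem:move}, with $v=1$ and $j=\kappa$. Differentiating \eqref{logw} as in Lemma \ref{lem:slide}, we find
$$
\dot\Gamma=-\frac{y(a)}{a^n}+\kappa\int_a^1\Big(1-\frac{M}{M(1)}\Big)d\xi .
$$
By \eqref{Sfacts}, $2M(1)=k-\kappa a^n$ and $2M(1)-2M=k-S$. Moreover $\int_a^1S\,d\xi=y(a)+n-1$. Hence
$$
\frac{2M(1)}{\kappa k}\,\dot\Gamma=R-\frac{y(a)}{\kappa a^n}-\frac{n-1}{k}<R-\frac{y(a)}{S(a)}-\frac{n-1}{k}.
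$$
Set $h=2kg/S^2$, so that $h/r=(-1/S)'$. Since $y'\,dr=-S\,d\xi$, an integration by parts gives
$$
\int_a^1yh\,\frac{dr}r=\frac{y(a)}{S(a)}+\frac{n-1}{k}-R .
$$
As $\int_a^1y\,dr/r=0$, it is enough to prove that
\begin{equation}\label{goal}
\int_a^1y\,\big(h-h(m)\big)\frac{dr}r>0 .
\end{equation}

\paragraph{Step 2. One has $h(m)<h(a)$.}
By \eqref{Sfacts},
$$
k(1-a^n)\leq S(1)-S(a)=2k\int_a^1w^2r^{n-1}dr<\frac{2k}{n}\,w(m)^2(1-a^n).
$$
Also, $w/r$ is strictly decreasing because $y<1$. These two facts give
\begin{equation}\label{wm}
\frac ma>w(m)>\sqrt{\frac n2}\geq1 .
\end{equation}
Let $X=\sqrt{g(m)/g(a)}=(m/a)^{n/2}w(m)$. By \eqref{wm}, $X>w(m)^2>n/2\geq1$. Since $rg'\leq(n+2)g$, we have $S'\geq\frac{2k}{n+2}g'$. Using $S(a)\leq kg(a)$, we deduce
$$
\frac{S(m)}{S(a)}\geq1+\frac{2}{n+2}(X^2-1)=1+\frac{2(X+1)}{n+2}(X-1)>X .
$$
This is exactly $h(m)<h(a)$.

\paragraph{Step 3. The function $h$ is unimodal.}
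Let $D=rh'/h=n+2y-4kg/S$. Then
$$
rD'=2ry'-\frac{4kg}{S}\Big(n+2y-\frac{2kg}{S}\Big).
$$
At a zero of $D$, this equals $2ry'-8k^2g^2/S^2<0$. So there is $r_1\in[a,1]$ such that $h$ is strictly increasing on $[a,r_1]$ and strictly decreasing on $[r_1,1]$. By Step 2, $m>r_1$, and
$$
h>h(m)\ \text{ on }[a,m),\qquad h<h(m)\ \text{ on }(m,1].
$$
Thus $h-h(m)$ has the sign of $y$, and \eqref{goal} follows. \qed

\section{Number of optimal shells (Proof of Proposition \ref{prop:number})}\label{app:number}

\paragraph{Step 1. Proof of (i).}
The assumption means that $\kappa\leq2k/n$. Fix $\theta$, and regard $G=\ln(w(b)/w(a))$ as a continuous function of $a\in(0,(1-\theta)^{1/n})$, with $b^n=a^n+\theta$. At a zero of $G$, normalize by $w(a)=w(b)=1$. Since $y$ is strictly decreasing on $[0,b]$, we have $w>1$ on $(a,b)$. By Lemma \ref{lem:cdv},
$$
S(r)>\kappa a^n+\frac{2k}n(r^n-a^n)\geq\kappa r^n\qquad\text{for }a<r<b .
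$$
Integrating by parts twice, and using $y/r=(\ln w)'$, we get
$$
\kappa\big(\xi(b)-\xi(a)\big)<\int_a^b\frac{S}{r^n}\,d\xi=-\int_a^b\frac{y'}{r^n}\,dr=\frac{y(a)}{a^n}-\frac{y(b)}{b^n}-n^2\int_a^b\frac{\ln w}{r^{n+1}}\,dr .
$$
The last integral is positive, so \eqref{dotG} with $j=\kappa$ gives $\dot G<0$. A continuous function on an interval whose derivative is negative at each zero has at most one zero. This proves (i).

\paragraph{Step 2. Two compactness properties.}
By Lemma \ref{lem:basic}, $\Lambda$ is continuous on $\{0\leq a\leq b\leq1\}$. By Theorem \ref{thm:shell},
$$
\lambda_*(\theta)=\min\big\{\Lambda\big(a,(a^n+\theta)^{1/n}\big):\ 0\leq a\leq(1-\theta)^{1/n}\big\},
$$
so $\lambda_*$ is continuous too. This gives the first of the following properties.
\begin{itemize}
\item[(a)] For fixed $\alpha,\beta$, the set of pairs $(\theta,a)$ such that $a$ is the inner radius of an optimal shell for $\theta$ is closed in $(0,1)\times[0,1]$.
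\item[(b)] Fix $\beta$, and let $A(a_j,b_j)$ be optimal for parameters $\alpha_j<\beta$ and $\theta_j$. If $(b_j-a_j)/\alpha_j\to0$, then the optimal eigenvalues tend to $\beta\mu$, and $a_j,b_j\to r_0$.
\end{itemize}
To prove (b), note that the resistivities tend to $1/\beta$ in $L^1(0,1)$. By Lemma \ref{lem:basic}, the eigenvalues converge and $y_j\to y_0$ uniformly. By \eqref{opt}, $y_j$ vanishes in the interval $(a_j,b_j)$, whose length tends to zero. Since $r_0$ is the only zero of $y_0$, (b) follows.

As $b-a\leq\theta^{1/n}$, property (b) applies in particular when $\alpha$ is fixed and $\theta\to0$.

\paragraph{Step 3. The set $\Theta$ is countable.}
Let $\theta<\theta_c$, and let $A(a,b)$ be optimal, with $w(a)=w(b)=1$. Moving only $b$, with $v=1/n$ in Lemma \ref{lem:move}, we obtain
\begin{equation}\label{slope}
\lambda_*(\theta+\eps)\leq\lambda_*(\theta)+\ell\eps+o(\eps)\quad\text{as }\eps\to0,\qquad\text{where }\ \ell=-\frac{\lambda\kappa}{nM(1)} .
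\end{equation}
We claim that, for given $\theta$, the number $\ell$ determines the optimal shell. By Lemma \ref{lem:cdv},
$$
\lambda\rho_-w(1)^2=S(1^-)=2M(1)+\kappa a^n-\kappa b^n=2M(1)-\kappa\theta .
$$
Consider two optimal shells with the same $\ell$ and with outer radii $b_1<b_2$. They have the same $\lambda$, $\kappa$ and $M(1)$, hence $w_1(1)=w_2(1)$. Also $u_1(1)=u_2(1)=0$. By \eqref{sys}, $w_1=w_2$ on $[b_2,1]$. Then \eqref{opt} for the second shell gives $w_1(b_2)=1$ and $w_1'(b_2)<0$. So $w_1>1$ somewhere in $(b_1,b_2)$, which contradicts \eqref{opt} for the first shell. This proves the claim.

If $\theta\in\Theta$, then \eqref{slope} therefore holds for two slopes $\ell_1<\ell_2$. For any rational $q\in(\ell_1,\ell_2)$, the point $\theta$ is a strict local maximum of $\vartheta\mapsto\lambda_*(\vartheta)-q\vartheta$. A real function of one variable has at most countably many strict local maxima, so $\Theta$ is countable.

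\paragraph{Step 4. Proof of (ii).}
Optimal shells have $a>0$. By Step 2, there is $\underline a>0$ such that all optimal shells with $\theta\leq\theta_c$ correspond to points of the compact triangle $\mathcal T=\{\underline a\leq a\leq b\leq1\}$.

For $(a,b,\lambda)\in(0,\infty)^3$, let $F(a,b,\lambda)$ be the value $u(1)$ obtained as follows. Start from the regular solution with $u(0)=1$, and solve \eqref{sys} with $K=\lambda\rho_-$ from $0$ to $a$, with $K=\lambda\rho_+$ from $a$ to $b$, and with $K=\lambda\rho_-$ from $b$ to $1$. The function $F$ is real analytic. For $(a,b)\in\mathcal T$ and $\lambda=\Lambda(a,b)$, we have $F=0$, and \eqref{wronsk} gives $\partial_\lambda F=-M(1)/(\lambda w(1))\neq0$. By the implicit function theorem, near each point of $\mathcal T$ the continuous function $\Lambda$ is the restriction of an analytic function.

We now use the o-minimality of restricted analytic functions \cite{vdD}. It states that a subset of $\R$ is a finite union of points and intervals if it is defined by a first order formula involving only polynomials and restrictions of analytic functions to compact boxes. Since $\mathcal T$ is covered by finitely many boxes as above, this applies to
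$$
\Theta=\big\{\theta\in(0,\theta_c):\ \Lambda\text{ has two distinct minimizers on }\mathcal T\cap\{b^n-a^n=\theta\}\big\}.
$$
Being countable, $\Theta$ is finite.

\paragraph{Step 5. Proof of (iii).}
Let $n\geq3$. We may take $\beta=1$ and $\alpha<1/4$. Set $\theta_1=(4\alpha)^{n/2}$. Filling the concentric ball of radius $2\sqrt\alpha$ with the poor conductor, and using the first Dirichlet eigenfunction of that ball as a test function, we get
\begin{equation}\label{quarter}
\lambda_*(\theta_1)\leq\mu/4 .
\end{equation}
Call an optimal shell \emph{outer} if $a\geq r_0/2$, and \emph{inner} if $a\leq r_0/2$. For any shell with $\theta\leq\theta_1$,
\begin{equation}\label{thin}
\frac{b-a}{\alpha}\leq\frac{\theta_1}{n\alpha a^{n-1}}=\frac{2^n\alpha^{n/2-1}}{na^{n-1}} .
\end{equation}
This tends to zero with $\alpha$ as long as $a$ stays away from zero. By (b), if $\alpha$ is small enough, every outer optimal shell with $\theta\leq\theta_1$ satisfies $a>r_0/2$ and $\lambda>\mu/2$.

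Fix such an $\alpha$. Let $Z_{\rm out}$ and $Z_{\rm in}$ be the sets of $\theta\in(0,\theta_1]$ for which there is an outer, respectively an inner, optimal shell. They cover $(0,\theta_1]$, and they are closed in this interval by (a). Small values of $\theta$ belong to $Z_{\rm out}$ by (b), and $\theta_1\in Z_{\rm in}$ by \eqref{quarter}. By connectedness, some $\theta$ belongs to both sets. The two corresponding shells are distinct, since the outer one has $a>r_0/2$.

Now let $\alpha\to0$. The outer shell tends to the sphere of radius $r_0$, by \eqref{thin} and (b). If the radius $a$ of the inner shell stayed away from zero along a sequence, the same argument would give $a\to r_0$, which is impossible. Hence $a\to0$, and $b\to0$ since $b^n\leq a^n+\theta_1$. \qed

\begin{remark}\label{rk:twobumps}
The two shells of Step 5 have the same eigenvalue, which tends to $\mu$. For the inner one, $b<r_0/2$ when $\alpha$ is small. Solving \eqref{sys} backwards from $r=1$, we see that $y(r_0/2)\to y_0(r_0/2)>0$. Thus, for small $\alpha$,
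$$
y(a)>0,\qquad y(b)<0,\qquad y(r_0/2)>0,\qquad y(1)<0 .
$$
The flux of this optimal design has two local maxima, although its resistivity is unimodal.
\end{remark}

\end{document}
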